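\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Convex exact magnetic flows without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An energy level of a fiberwise convex Hamiltonian on a cotangent bundle carries a periodic orbit if it lies above the Ma\~n\'e critical value. Below this value, the same is known for almost every level. We show that exceptional levels occur for smooth and fiberwise strictly convex Hamiltonians. Our main example is an exact magnetic flow on the sphere $S^n$, for every odd $n\geq 5$: the magnetic potential is the standard contact form, the kinetic energy is given by a smooth strictly convex norm, and one energy level has no periodic orbit. A second example, a potential well, exists on every closed manifold of dimension at least four. The proofs use a plug which preserves fiberwise convexity and is inserted at two turning points of the motion. The fiberwise second differential of our Hamiltonians degenerates on the core of the plug, and nowhere else. The existence problem for Tonelli Hamiltonians is therefore not settled here.
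\end{abstract}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq 2$, and let $H$ be a Hamiltonian on $T^*M$ which is convex and superlinear on each fiber. The cotangent bundle carries its standard symplectic form. The energy levels of $H$ are divided into three ranges by the numbers
\[
e_0(H) := \max_{q\in M} \min_{p\in T_q^*M} H(q,p) \quad \leq \quad c_0(H) := \inf_{\theta} \max_{q\in M} H(q,\theta(q)),
\]
where $\theta$ varies among the closed one-forms on $M$. Above $e_0(H)$, the levels project onto the whole of $M$. Above $c_0(H)$, which is the {\em strict Ma\~n\'e critical value} (see \cite{cipp98}), they enclose a Lagrangian graph and hence bound Liouville domains. In this last range every level carries a periodic orbit, by a theorem of H.\ Hofer and C.\ Viterbo \cite{hv88}. Much more is known when $H$ is {\em Tonelli}, that is when its fiberwise second differential $d_p^2H$ is everywhere positive definite. In that case A.\ Abbondandolo and M.\ Schwarz \cite{as09} have described the Rabinowitz-Floer complex of these levels in terms of the Morse theory of the free period Lagrangian action functional.

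Without the Lagrangian graph, one loses the a priori bound on the period on which these results rest. For Tonelli Hamiltonians, G.\ Contreras \cite{con06} has proved that {\em almost every} level still carries a periodic orbit. On surfaces, exact magnetic flows have periodic orbits on {\em every} level (see \cite{tai92} and \cite{cmp04}, and \cite{am19} for Tonelli systems). In higher dimension, existence on every level is known only under further assumptions, see for instance \cite{abm26} for low energies. Whether exceptional levels can occur is an old question, which is discussed in the Introduction of \cite{abb13}.

The classical examples of levels without periodic orbits do not answer it. The horocycle flow is a magnetic flow, but its magnetic form is not exact (see \cite{gin01}). The counterexamples to the Hamiltonian Seifert conjecture in $\R^{2n}$ (see \cite{gin95}, \cite{gin97}, \cite{her99}, \cite{ker02}, and \cite{gmpr26} for $n=2$) are obtained by inserting a plug into a small flow box, and this operation does not respect fiberwise convexity.

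\medskip

\noindent{\bf The main aim of this paper} is to show that exceptional levels do occur between $e_0$ and $c_0$, for exact magnetic flows with a smooth strictly convex kinetic energy. By a {\em smooth strictly convex norm} on $T^*M$ we mean a positively one-homogeneous function $N$, which is smooth and positive outside the zero section, and whose square is strictly convex on each fiber. We do not require $N$ to be even.

\begin{mainthm}
\label{main1}
Let $n\geq 5$ be odd and let $\alpha$ be the standard contact form on $S^n$. There exists a smooth strictly convex norm $N$ on $T^*S^n$ such that the Hamiltonian
\[
H(q,p) = \frac{1}{2} N\bigl(q,p-\alpha(q)\bigr)^2
\]
has no periodic orbit on the level $\Sigma=H^{-1}(1/2)$. Moreover, $e_0(H)<1/2<c_0(H)$, and $d_p^2H$ is positive definite on $\Sigma$ outside of two submanifolds diffeomorphic to $\T^3\times[0,1]$.
\end{mainthm}

A translation in the fibers turns this system into the magnetic flow with kinetic energy $N^2/2$ and magnetic form $d\alpha$. The Rabinowitz action functional of $\Sigma$ has no critical points other than the constant loops. Thus, among smooth fiberwise strictly convex domains, the presence of a Lagrangian graph cannot be weakened to the presence of an arbitrary graph.

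\medskip

\noindent{\bf Our second result} concerns the lowest range of energies, where the topology of $M$ plays no role.

\begin{mainthm}
\label{main2}
Let $M$ be a closed connected manifold of dimension $n\geq 4$. There exists a fiberwise strictly convex $H\in C^{\infty}(T^*M)$ which has a regular level, diffeomorphic to $S^{2n-1}$, without periodic orbits. Outside a compact set, $H$ is the sum of a Riemannian kinetic energy and a potential. The form $d_p^2H$ is positive definite outside of two 2-tori.
\end{mainthm}

Both theorems fall short of the Tonelli case, because $d_p^2H$ does degenerate on the exceptional submanifolds. This cannot be avoided with our method, see Remark \ref{notonelli}. For smooth Tonelli Hamiltonians, and in particular for Riemannian exact magnetic flows, we leave the question open.

\medskip

\noindent{\bf The plug.} As in the work of F.\ W.\ Wilson \cite{wil66} and in the Hamiltonian counterexamples mentioned above, we use two traps which are mirror images of each other. The first one stops some orbits, and the second one undoes the effect of the first on all the others. The cores of the traps carry irrational linear flows, as in \cite{wil66}. The new point is how to reconcile the mirror symmetry with convexity, since the obvious mirror image of a convex function is concave. We place the traps at two turning points of the motion, where the Hamiltonian has the form $2z+\Phi\pm\ell$. Here $z$ is a coordinate on $M$, $\Phi\geq 0$ is fiberwise convex, and $\ell$ is fiberwise linear. Roughly speaking, we replace it by
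\[
f(z+\Phi)-f(-z)\pm\ell,
\]
where $f$ is convex and vanishes on the negative half-line. This function is fiberwise convex for both signs. Moreover, the reflection $z\mapsto -z-\Phi$, which does not preserve the fibers, exchanges the two zero levels.

In order to use the plug, we need a convex level all of whose periodic orbits pass through the core of the first trap. Following an idea of A.\ Katok \cite{kat73}, we perturb a symmetric system by a conjugate of a torus action, so that few periodic orbits survive and their position can be prescribed. In Theorem \ref{main2}, finitely many survive. In Theorem \ref{main1}, the particle gyrates and drifts along the Hopf fibers, and infinitely many periodic orbits survive where the drift changes sign. We confine them to finitely many three-dimensional submanifolds and trap them all at once.

\numberwithin{equation}{section}

\section{The setting}
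\label{setting}

\paragraph{Convex hypersurfaces.} We set $\T:=\R/2\pi\Z$, $\omega:=dp\wedge dq$, and $\iota_{X_H}\omega=-dH$. Let $W\subset T^*M$ be a compact domain with smooth boundary $\Sigma$. A local {\em defining function} is a smooth function $H$ such that $W=\{H\leq 0\}$ on its domain and $dH\neq 0$ on $\Sigma$. The {\em characteristics} of $\Sigma$ are the orbits of $X_H$. As oriented curves, they do not depend on $H$.

We say that $\Sigma$ is {\em uniformly convex} at a point if $d_p^2H$ is positive definite on $\ker d_pH$ there. We say that $\Sigma$ is {\em star-shaped} with respect to a one-form $\alpha$ if the graph of $\alpha$ lies in the interior of $W$ and $dH[Y]>0$ on $\Sigma$, where $Y:=(p-\alpha(q))\,\partial/\partial p$. Both conditions are independent of $H$ and stable under $C^2$-small perturbations.

\begin{lem}
\label{gauge}
Assume that $\Sigma$ is star-shaped with respect to $\alpha$, and uniformly convex outside a set which meets each fiber in finitely many points. Then $\Sigma=\{N(q,p-\alpha(q))=1\}$ for a smooth strictly convex norm $N$, and $d_p^2(N^2)$ is positive definite wherever $\Sigma$ is uniformly convex.
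\end{lem}

\begin{proof}
Each ray issuing from $\alpha(q)$ meets $\Sigma$ exactly once and transversally. This defines $N$. The form $d_p^2N$ annihilates the radial direction, so $d_p^2(N^2)=2N d_p^2N+2(d_pN)^2$ is positive definite outside finitely many rays in each fiber. By homogeneity, it is also positive in the radial direction along those rays. Hence the restriction of $N^2$ to any line is a $C^1$ function whose second derivative is positive outside a finite set.
\end{proof}

\paragraph{Turning pairs.} Let $Q=\T^2\times Q'$, where $Q'$ is a manifold of dimension $n-3$. Points of $T^*Q$ are denoted by $\xi$, and $I_1,I_2$ are the momenta conjugate to the angles of $\T^2$. Points of $T^*\R$ are denoted by $(z,\zeta)$. We say that $\Sigma$ has a {\em turning pair} $(Z_+,Z_-)$ if the following conditions hold.

\begin{enumerate}
\item[(T1)] We are given $\ell=\nu_1I_1+\nu_2I_2$, with $\nu_1,\nu_2$ rationally independent, and a smooth $\T^2$-invariant function $\phi\geq 0$ on an open subset of $T^*Q$. The set $Z:=\phi^{-1}(0)$ is a compact submanifold, possibly with boundary, on which $\ell=0$ and $d_p^2\phi>0$.

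\item[(T2)] There are two symplectic charts $(z,\zeta,\xi)$ with disjoint domains in $T^*M$, labeled by $+$ and $-$. They map fibers affinely into fibers, and their images contain $\{(0,0)\}\times Z$. The corresponding copies of $Z$ are $Z_+$ and $Z_-$. In these charts,
\begin{equation}
\label{turn}
2z+\Phi\pm\ell, \qquad \mbox{where } \Phi:=h(\zeta^2+\phi(\xi)),
\end{equation}
is a defining function of $\Sigma$. Here $h$ is smooth, $h(0)=0$ and $h'>0$.

\item[(T3)] There is an embedded copy $B\subset\Sigma$ of $Z\times[0,1]$ whose segments are arcs of characteristics going from $Z_+$ to $Z_-$. The holonomy along $B$, from the section $\{\zeta=0\}$ of the first chart to the same section of the second one, preserves $\ell$ and $\phi$ near $Z$.
\end{enumerate}

In each chart, $\Sigma\cap\{\zeta=0\}$ is parametrized by $\xi$, so the holonomy is a symplectic map between neighborhoods of $Z$ in $T^*Q$. After shrinking the domain of $\phi$, the sets $\{\phi\leq r\}$ with $r>0$ small form a basis of compact neighborhoods of $Z$. Since $d_p^2\phi>0$ on $Z$, the sets $Z_{\pm}$ meet each fiber in finitely many points.

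\section{A convex plug}
\label{plugsec}

\paragraph{The profile.} We fix a smooth convex function $f:\R\rightarrow\R$ such that $f(s)=0$ for $s\leq 0$, $f'(s)>0$ for $s>0$, and $f(s)=s-1$ for $s\geq 2$. Then
\begin{equation}
\label{propf}
0\leq f'\leq 1, \qquad f(s)\geq s-1, \qquad \min\{f,1\}\leq 2f'.
\end{equation}
The next lemma provides a strictly convex and localized substitute for $f(u)-f(v)$.

\begin{lem}
\label{profile}
There is a number $C$ such that for every $\epsilon>0$ there exists $F\in C^{\infty}(\R^2)$ with the following properties:
\begin{enumerate}
\item $F(v,u)=-F(u,v)$, and all the derivatives of $F$ vanish at the origin.
\item $F(u,v)=u-v$ if $|u|+|v|\geq\epsilon$.
\item If $u+v\geq 0$ and $(u,v)\neq(0,0)$, then $0<F_u\leq C$ and $F_u+3(u+v)F_{uu}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (a) and (c) are invariant under the rescaling $F\mapsto \lambda F(\cdot/\lambda)$. So it is enough to find one function $F$ which satisfies them and equals $u-v$ outside a compact set. Set
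\[
a:=f(u), \quad b:=f(v), \quad d:=1+a+b, \quad \gamma:=\frac{a-b}{d}, \quad G:=a-b-\frac{(u+v)\gamma}{60}.
\]
The function $G$ satisfies (a). Let $u+v\geq 0$. The partial derivatives of $\gamma$ with respect to $a$ satisfy $0<\gamma_a\leq 2/d$ and $\gamma_{aa}<0$. By (\ref{propf}) we have $u+v\leq 2d$, so $0\leq (u+v)\gamma_a\leq 4$. We also have $-\gamma\geq b/d-2f'(u)$. Therefore,
\begin{align*}
G_u &= f'(u)\Bigl(1-\frac{(u+v)\gamma_a}{60}\Bigr)-\frac{\gamma}{60}\;\geq\; \frac{9}{10}f'(u)+\frac{b}{60d},\\
G_{uu} &= f''(u)\Bigl(1-\frac{(u+v)\gamma_a}{60}\Bigr)-\frac{(u+v)\gamma_{aa}f'(u)^2}{60}-\frac{\gamma_af'(u)}{30}\;\geq\; -\frac{\gamma_af'(u)}{30}.
\end{align*}
Hence both $G_u$ and $G_u+3(u+v)G_{uu}$ are at least $f'(u)/2+b/(60d)$. On our half-plane, this quantity vanishes only at the origin, and it is at least $1/180$ when $\max\{u,v\}\geq 2$.

Let $r:=(u^2+v^2)^{1/2}$ and $\chi:=\chi_0(L^{-1}\log r)$. Here $\chi_0:\R\rightarrow[0,1]$ is smooth, equals $1$ on $]-\infty,1]$ and vanishes on $[2,+\infty[$. We define
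\[
F:=\chi G+(1-\chi)(u-v).
\]
On the part of the half-plane where $d\chi\neq 0$ we have $G=O(r)$, $G_u=O(1)$, $\chi_u=O(1/(Lr))$ and $\chi_{uu}=O(1/(Lr^2))$. So there both $F_u$ and $F_u+3(u+v)F_{uu}$ are at least $1/180-O(1/L)$. The conclusion holds for $L$ large.
\end{proof}

\paragraph{Insertion of the plug.} Assume that $\Sigma$ has a turning pair. In the two charts, we replace the functions (\ref{turn}) by
\begin{equation}
\label{hatH}
\hat H_{\pm}:=F(z+\Phi,-z)\pm\ell.
\end{equation}
By Lemma \ref{profile} (b), this changes nothing outside the sets $V_{\pm}:=\{|z|\leq\epsilon,\ \Phi\leq\epsilon\}$, which shrink to $Z_{\pm}$ as $\epsilon\rightarrow 0$. We denote by $\hat\Sigma$ the boundary of the new domain.

\begin{prop}
\label{plug}
If $\epsilon$ is small enough, then:
\begin{enumerate}
\item $\hat\Sigma$ is a smooth hypersurface isotopic to $\Sigma$. If $\Sigma$ is star-shaped with respect to $\alpha$, so is $\hat\Sigma$.
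\item $d_p^2\hat H_{\pm}$ is positive definite on $V_{\pm}\setminus Z_{\pm}$.
\item If every closed characteristic of $\Sigma$ meets $Z_+$, then $\hat\Sigma$ has no closed characteristics.
\end{enumerate}
\end{prop}

\begin{proof}
We write $u=z+\Phi$ and $v=-z$, so that $u+v=\Phi\geq 0$ and $Z_{\pm}=\{u=v=0\}$. By Lemma \ref{profile},
\begin{equation}
\label{mono}
\partial_z\hat H_{\pm}=F_u(u,v)+F_u(v,u)>0 \quad\mbox{outside } Z_{\pm}, \qquad d\hat H_{\pm}=\pm d\ell \quad\mbox{on } Z_{\pm}.
\end{equation}
Thus zero is a regular value of each convex combination of (\ref{turn}) and (\ref{hatH}). This gives the isotopy. If $\Sigma$ is star-shaped, then $\pm d\ell[Y]>0$ on $Z_{\pm}$. In the identity $d\hat H_{\pm}[Y]=F_u\,d\Phi[Y]\pm d\ell[Y]$, the factor $F_u$ is bounded by $C$, and $d\Phi$ tends to zero uniformly on $V_{\pm}$ as $\epsilon\rightarrow 0$. This proves (a).

The function $\Phi$ is non-negative, and $d\Phi=0$ and $d_p^2\Phi>0$ on $Z_{\pm}$. Taylor's formula at the fiberwise minimum point of $\Phi$ and the Cauchy-Schwarz inequality give $(d_p\Phi)^2\leq (2+o(1))\,\Phi\,d_p^2\Phi$ near $Z_{\pm}$. Hence, on $V_{\pm}$,
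\[
d_p^2\hat H_{\pm}=F_u\,d_p^2\Phi+F_{uu}(d_p\Phi)^2\geq\min\{F_u,\,F_u+3\Phi F_{uu}\}\,d_p^2\Phi,
\]
and (b) follows.

To prove (c), we fix a small $r>0$ and denote by $C_{\pm}$ the part of $\Sigma$ where $|\zeta|\leq r$ and $\phi\leq r$, in the two charts. The characteristics cross $C_{\pm}$ from $\zeta=r$ to $\zeta=-r$, with $\ell$ and $\phi$ constant. By (T3), if $r$ is small, the arcs which go from the entrance of $C_+$ to the exit of $C_-$ form an embedded flow box. It consists of $C_+$, a middle part, and $C_-$. The holonomy of each of the three parts is symplectic and preserves $\ell$ and $\phi$. For $\epsilon$ small, only the interiors of $C_{\pm}$ are modified. We call the new pieces $\hat C_{\pm}$.

The functions $\ell$ and $\phi$ Poisson commute, so they are first integrals of $\hat H_{\pm}$. By (\ref{mono}), $\zeta$ decreases strictly along the orbits outside $Z_{\pm}$. The set $Z_{\pm}$ is invariant, and the flow on it is an irrational translation of the factor $\T^2$. Therefore no closed characteristic is contained in the modified box. Moreover, an orbit which enters $\hat C_+$ with $\phi=0$ never leaves, because it would have to cross the invariant set $\hat C_+\cap\{\phi=\zeta=0\}=Z_+$.

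Now we consider the orbits with $\phi>0$. For fixed $\Phi>0$, the map $w\mapsto F(\Phi/2+w,\Phi/2-w)$ is an odd increasing diffeomorphism of $\R$. Let $g(\Phi,\cdot)$ be its inverse, which is odd too. Taking $w=z+\Phi/2$, we see that on $\{\phi>0\}$ the hypersurface $\hat C_{\pm}$ has the defining function
\[
z+\Phi/2\pm g(\Phi,\ell).
\]
The same formula with $\ell/2$ in place of $g$ defines $C_{\pm}$. Along the corresponding flows $\zeta'=-1$, and $\xi$ is moved by a $\zeta$-dependent Hamiltonian which is a function of $\ell$ and $\phi$. All such Hamiltonians commute. So the holonomy of $\hat C_{\pm}$ is the holonomy of $C_{\pm}$ composed with the time-one map of $\pm S$, where
\[
S:=\int_{-r}^{r}\Bigl(g\bigl(h(\zeta^2+\phi),\ell\bigr)-\frac{\ell}{2}\Bigr)\,d\zeta.
\]
The flow of $S$ commutes with every symplectic map which preserves $\ell$ and $\phi$. Hence the two corrections cancel, and an orbit which enters the box with $\phi>0$ leaves it at the same point as before the modification.

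A closed characteristic of $\hat\Sigma$ can therefore meet the box only in arcs of this last kind. By replacing them with the original arcs, we obtain a closed characteristic of $\Sigma$ which avoids $Z_+$. This proves (c).
\end{proof}

\begin{rem}
\label{notonelli}
In order to stop an orbit we need $\partial_z\hat H_{\pm}=0$ on $Z_{\pm}$. For a skew-symmetric $F$ this means $F_u(0,0)=0$, and then $d_p^2\hat H_{\pm}=0$ on $Z_{\pm}$. So no choice of a skew-symmetric profile produces a Tonelli Hamiltonian.
\end{rem}

\section{Prescribing a Hamiltonian on a flow box}

The following parametric version of the flow box theorem lets us perturb a Hamiltonian globally in one way, and give it a different prescribed form near a compact family of orbit arcs.

Let $K_s$, for $s\geq 0$ small, be a smooth family of functions on an open subset of $T^*M$. Let $(z,\zeta,\xi)$ be a symplectic chart, and set $\Pi:=\{\zeta=0\}$. Let $Z_+=\{(z_0,0)\}\times Z$ be a compact submanifold, possibly with boundary, on which $K_0=0$ and $\partial_zK_0\neq 0$. Let $B$ be an embedded copy of $Z\times[0,1]$ whose segments are orbit arcs of $X_{K_0}$ starting on $Z_+$.

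\begin{lem}
\label{box}
Let $H_s$ be a smooth family of functions near $B$ with $H_0=K_0$, and let $\sigma_s$ be a Hamiltonian isotopy of $T^*Q$. Then there is a compactly supported Hamiltonian isotopy $\psi_s$ such that, for $s$ small:
\begin{enumerate}
\item $K_s\circ\psi_s=H_s$ on a fixed neighborhood of $B$;
\item $\psi_s$ maps a fixed neighborhood of $Z_+$ in $\Pi$ into $\Pi$, and there $\xi\circ\psi_s=\sigma_s\circ\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be either $K_s$ or $H_s$. For $E$ near $0$ and $\xi$ near $Z$, there is a unique point of $\Pi$ near $Z_+$ with coordinate $\xi$ at which $G=E$. Let $\Xi_G(t,E,\xi)$ be its image by the flow of $G$ at time $t$. Then $\Xi_G^*\omega=dE\wedge dt+\omega_{T^*Q}$. For $s$ small, these maps are embeddings of a fixed neighborhood $D$ of the set which parametrizes $B$. We choose $D$ so that it deformation retracts onto $D\cap\{t=0\}$.

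The one-form $\Xi_G^*(\iota_{\partial_s\Xi_G}\omega)$ is closed. Its restriction to $\{t=0\}$ vanishes, because there $\partial_s\Xi_G$ is a multiple of $\partial/\partial z$. So it is exact. It follows that the family of embeddings
\[
\Xi_{K_s}\circ(\mathrm{id}\times\sigma_s)\circ\Xi_{H_s}^{-1},
\]
which starts at the inclusion and satisfies (a) and (b), is generated by an $s$-dependent Hamiltonian near $B$. We obtain $\psi_s$ by cutting this Hamiltonian off.
\end{proof}

\section{A convex model on the sphere}
\label{model}

In this section and in the next one, $M=S^{2m+1}\subset\C^{m+1}$ with $m\geq 2$. In polar coordinates, $\alpha=\sum_{j=0}^m r_j^2\,d\vartheta_j$. The graph of $\alpha$ is denoted by $\Gamma$. Where all the $r_j$ are positive, we use the coordinates
\[
\tau:=\vartheta_0, \qquad \theta_j:=\vartheta_j-\vartheta_0, \qquad a_j:=r_j^2-\frac{1}{m+1}, \qquad j=1,\dots,m,
\]
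and we write covectors as
\[
(1+\mu)\,d\tau+\sum_{j=1}^m\Bigl(\frac{1}{m+1}+I_j\Bigr)d\theta_j+\sum_{j=1}^m b_j\,da_j.
\]
Then $\Gamma=\{\mu=0,\ I=a,\ b=0\}$. The function $\mu$ extends to $T^*M$ and generates the lift of the Hopf action. With $\Theta:=\theta-b$, we have
\begin{equation}
\label{split}
\omega=d\mu\wedge d\tau+dI\wedge d\Theta+db\wedge d(a-I).
\end{equation}

\paragraph{The action of the gyration.} Let $\beta$ be a $\T^{m+1}$-invariant one-form which takes the value 1 on the Hopf vector field and equals $d\tau$ for $|a|$ small. The covectors $\alpha(q)+\mu\beta(q)$ with $|\mu|$ small form a submanifold $\mathcal{G}$ containing $\Gamma$. It is symplectic, because $d\alpha+d\mu\wedge\beta$ is non-degenerate. Let $\mathcal{E}$ be its symplectic normal bundle.

\begin{lem}
\label{gyro}
There is a smooth $\T^{m+1}$-invariant function $J\geq 0$ near $\Gamma$ such that:
\begin{enumerate}
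\item $J$ vanishes precisely on $\mathcal{G}$, and its Hessian is positive definite on $\mathcal{E}$.
\item In a suitable $\T^{m+1}$-equivariant tubular neighborhood of $\mathcal{G}$, the flow of $J$ is the $2\pi$-periodic rotation given by a complex structure on $\mathcal{E}$.
\item $J=\frac12(|a-I|^2+|b|^2)$ where $|a|$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
Where $|a|$ is small, $\mathcal{G}=\{a=I,\ b=0\}$ and (\ref{split}) is a product decomposition. We choose an invariant compatible complex structure on $\mathcal{E}$ and an equivariant tubular neighborhood, both of which are the standard ones in this region. Let $\bar\omega$ be the average of $\omega$ under the rotations of $\mathcal{E}$. The form $\bar\omega-\omega$ vanishes at the points of $\mathcal{G}$, and identically where $|a|$ is small. We apply Moser's argument with the primitive given by the radial homotopy of $\mathcal{E}$. It gives an equivariant diffeomorphism which carries $\bar\omega$ to $\omega$, is tangent to the identity along $\mathcal{G}$, and is the identity where $|a|$ is small. It turns the rotations into a symplectic circle action. This action is Hamiltonian, because the neighborhood retracts onto the fixed set $\mathcal{G}$. We take as $J$ the Hamiltonian which vanishes on $\mathcal{G}$, with the sign given by (c).
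\end{proof}

We work at a distance of order $R$ from $\Gamma$, where $1/R$ is a large integer. Write $p=\alpha(q)+R\hat p$. As $R\rightarrow 0$, the function $J/R^2$ converges in $C^{\infty}_{\mathrm{loc}}$ to a function $J_0(q,\hat p)$, which on each fiber is a non-negative quadratic form with kernel $\R\beta(q)$. The function $\hat\mu:=\mu/R$ is a linear form in $\hat p$ with $\hat\mu(\beta)=1$.

\paragraph{A symmetric Hamiltonian.} An odd increasing diffeomorphism $k$ of $\R$ is called {\em admissible} if it is linear near $0$ and
\begin{equation}
\label{adm}
k'(\kappa)>\kappa(1-\kappa^2)k''(\kappa), \quad\forall\kappa\in[-1,1].
\end{equation}
This inequality says that the curve $t\mapsto(\cos t,k(\sin t))$ has positive curvature. So in each fiber the hypersurface of revolution $\{J_0+k^{-1}(\hat\mu)^2=1\}$ is uniformly convex and encloses the origin.

Let $\eta\in\,]0,1[$ be a small number, whose size is fixed in Lemma \ref{convex} below, and set $\kappa_1:=\eta/10$. We choose an odd function $\bar k$ whose derivative is smooth, positive, convex, constant near $0$, and equal to $2|\kappa|$ for $|\kappa|\geq\kappa_1$. Then $\bar k'\geq 2|\kappa|\geq\kappa\bar k''\geq 0$, so $\bar k$ is admissible. We define
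\begin{equation}
\label{barK}
\bar K:=J+R^2(\bar\kappa^2-1), \qquad\mbox{where } \bar\kappa:=\bar k^{-1}(\hat\mu).
\end{equation}
Notice that
\begin{equation}
\label{flat}
\bar K=J\pm R\mu+\mbox{constant} \qquad\mbox{on } \{\pm\bar\kappa\geq\kappa_1\}.
\end{equation}
Thus the speed of the drift along the Hopf fibers varies only in the band $|\bar\kappa|\leq\kappa_1$. We now conjugate $\bar K$ by two symplectic maps. Together, they suppress the drift of some orbits of this band during half a gyration, and they preserve convexity.

\paragraph{The first conjugation.} Let $\rho:\T\rightarrow\R$ be a smooth function with zero mean, such that $\rho\leq 1$, with equality on some interval. We choose $\min\rho$ so close to zero that all the functions
\[
k_r(\tau,\kappa):=\bar k(\kappa)+r\rho(\tau)\bigl(\kappa-\bar k(\kappa)\bigr), \qquad r\in[0,1],\ \tau\in\T,
\]
are admissible in $\kappa$. This is possible because the identity is admissible and (\ref{adm}) is an open convex condition. The maps
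\[
g_r:\bigl(\tau,k_r(\tau,\kappa)\bigr)\mapsto\Bigl(\tau+r\Bigl(\frac{1}{\bar k'(\kappa)}-1\Bigr)\int_0^{\tau}\rho,\ \bar k(\kappa)\Bigr)
\]
are area preserving diffeomorphisms of $\T\times\R$, since the $\tau$-derivative of the first component is $\partial_{\kappa}k_r/\bar k'$. They preserve $\T\times\{0\}$, so they are generated by a Hamiltonian $G_r(\tau,\hat\mu)$.

Let $\chi(I)$ be a cut-off function with values in $[0,1]$, which equals $1$ near $I=0$ and whose support is small enough for Lemma \ref{gyro} (c) to apply. Let $\Psi_1$ be the time-one map of the $r$-dependent Hamiltonian $R\chi(I)\,G_{r\chi(I)}(\tau,\hat\mu)$. It preserves $a$, $b$ and $I$, and it acts on $(\tau,\hat\mu)$ by $g_{\chi(I)}$. Near $I=0$ it also preserves $\theta$. Hence
\begin{equation}
\label{lens}
\bar K\circ\Psi_1=J+R^2(\kappa^2-1), \qquad\mbox{where $\kappa$ is defined by } \hat\mu=k_{\chi(I)}(\tau,\kappa).
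\end{equation}
We fix a smooth function $\delta:\T\rightarrow\,]0,1]$ such that $k_1(\tau,\cdot)$ is linear on $[-\delta(\tau),\delta(\tau)]$ for every $\tau$. Since $k_1(\tau,\cdot)$ is the identity where $\rho=1$, we can take $\delta=1$ on an interval $\mathcal{I}\subset\T$. We assume that $2\pi R<|\mathcal{I}|$.

\paragraph{The second conjugation.} We fix a unit vector $\nu\in\R^2$ with rationally independent components, and a unit vector $\nu^{\perp}$ orthogonal to it. We set
\[
z:=\nu\cdot(a_1,a_2), \quad \zeta:=\nu\cdot(b_1,b_2), \quad I_{\parallel}:=\nu\cdot(I_1,I_2), \quad I_{\perp}:=\nu^{\perp}\cdot(I_1,I_2), \quad x:=z-I_{\parallel}.
\]
After this rotation of $(a_1,a_2)$ and $(b_1,b_2)$, the canonical coordinates other than $z$ and $\zeta$ form a point $\xi$ of $T^*Q$. The factor $\T^2$ of $Q$ has the angles $\theta_1,\theta_2$. Let $w\in\R^{2m-2}$ consist of the components of $(a-I,b)$ other than $x$ and $\zeta$, so that
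\[
J=\tfrac12(x^2+\zeta^2+|w|^2).
\]
Let $c:=(I_{\parallel},I_3,\dots,I_m,\Theta_3,\dots,\Theta_m)$, where the angles are taken near $0$ and seen as real numbers. Both $w$ and $c$ are functions of $\xi$ alone. By (\ref{split}), the components of $y:=(x,\zeta,w,c)$ have constant Poisson brackets with each other, and they commute with $\tau$, $\mu$ and $I_{\perp}$. We write $\hat y:=y/R$, $\lambda:=I_{\perp}/R$, and $\hat J:=J/R^2$.

The flow of $J$ increases at unit speed the angle $t:=\arg(x-i\zeta)$. We fix a smooth compactly supported function $T(\hat y)$ which equals $t$ near the arc
\[
A:=\bigl\{(\sqrt2\cos t,-\sqrt2\sin t,0,0)\;\big|\;0\leq t\leq\pi\bigr\}.
\]
We also fix a cut-off function $\chi_1$ which is supported in $]-1,1[$ and equals $1$ on $[-1/2,1/2]$. Set
\[
e:=\bigl((\kappa-\eta\lambda)^2-\kappa^2\bigr)\,\chi_1\Bigl(\frac{\kappa}{\delta(\tau)}\Bigr)\chi_1\Bigl(\frac{\lambda}{\delta(\tau)}\Bigr).
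\]
Let $\Psi_2$ be the time-one map of the Hamiltonian $-R^2T(\hat y)\,e$. On its support $I=O(R)$, so there $\chi(I)=1$ and $\kappa$ is a function of $(\tau,\hat\mu)$. Finally, we define
\begin{gather*}
K_0:=\bar K\circ\Psi_1\circ\Psi_2, \qquad Z:=\bigl\{\xi\;\big|\;w=0,\ c=0,\ \kappa=\eta\lambda,\ |\lambda|\leq\delta(\tau)/3\bigr\},\\
B:=\{\hat y\in A,\ \xi\in Z\}, \qquad Z_{\pm}:=\{z=\pm\sqrt2R,\ \zeta=0,\ \xi\in Z\}.
\end{gather*}
The set $Z$ is parametrized by $(\theta_1,\theta_2,\tau,\lambda)$, so it is diffeomorphic to $\T^3\times[0,1]$.

\begin{lem}
\label{convex}
Assume that $\eta$ is smaller than a constant which depends only on $T$ and $\chi_1$. Then for every $R$ small enough:
\begin{enumerate}
\item The level $K_0^{-1}(0)$ is uniformly convex and star-shaped with respect to $\alpha$.
\item Near $B$ we have $K_0=J+R^2(\kappa-\eta\lambda)^2-R^2$.
\item On the section $\Pi=\{\zeta=0\}$, near $Z_+$, the map $\Psi_2$ changes only the coordinate $z$.
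\end{enumerate}
\end{lem}

\begin{proof}
Since $I=a+O(R)$, the quotient of (\ref{lens}) by $R^2$ converges in the variables $(q,\hat p)$. On each fiber, the limit is $J_0+k^{-1}(\hat\mu)^2-1$ with $k=k_{\chi(a)}(\tau,\cdot)$ admissible. This proves (a) outside the support of the Hamiltonian of $\Psi_2$.

On this support we use the variables $(\hat y,\lambda,\tau,\hat\mu)$. The functions $T$ and $e$ commute. So $\Psi_2$ preserves $\lambda$, moves $\hat y$ by the flow of $T$ for the time $-e$, and moves $(\tau,\hat\mu)$ by the flow of $e$ for the time $-RT$. Here both flows refer to the rescaled variables and do not depend on $R$. As $R\rightarrow 0$, the function $K_0/R^2$ therefore converges smoothly to
\[
\hat J+\kappa^2-1+\Delta(e,\hat y),
\]
where the smooth function $\Delta$ is determined by $T$ and $\Delta(0,\cdot)=0$.

On the support we have $|\kappa|<\delta(\tau)$, so $(I/R,b/R,\kappa)$ are affine coordinates on each fiber. In these coordinates, $\hat J+\kappa^2$ has a fixed positive definite Hessian, the field $Y$ is bounded, and $d(\hat J+\kappa^2)[Y]=2(\hat J+\kappa^2)$. For fixed $\tau$, the $C^2$ norm of $e$ with respect to $(\kappa,\lambda)$ is $O(\eta)$. This bound does not depend on $\delta$, because $(\kappa-\eta\lambda)^2-\kappa^2$ is a quadratic form with coefficients $O(\eta)$. So the fiberwise $C^2$ norm of $\Delta(e,\hat y)$ is $O(\eta)$, with a constant depending only on $T$ and $\chi_1$. This completes the proof of (a).

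For $\eta$ and $R$ small, the trajectories which define $\Psi_2$ and start near $B$ stay in the region where $T=t$ and $e=(\kappa-\eta\lambda)^2-\kappa^2$. There $\kappa$ is conserved. The flow of $t$ moves $(x,\zeta)$ radially and decreases $\hat J$ at unit speed. So $\hat J\circ\Psi_2=\hat J+e$, which is (b). On $\Pi$, near $Z_+$, we have $T=0$, so only the radial motion is present. This gives (c).
\end{proof}

\section{The periodic orbits and the proof of Theorem \ref{main1}}

We fix $\eta$ and $R$ as in Lemma \ref{convex}, with $R$ as small as needed below.

\paragraph{A Katok-type perturbation.} The torus $\T^{m+1}$ and the flow of $J$ define a Hamiltonian action of $\mathbf{T}:=\T^{m+2}$ near $\Gamma$. Let $v_{\mu}$ and $v_J$ be the elements of its Lie algebra whose Hamiltonians are $\mu$ and $J$, and let $\mathbf{T}_0$ be the 2-torus which they generate. The Hopf action on $\mathcal{G}$ is free, so $\mathbf{T}_0$ acts freely on $\{J>0\}$, by Lemma \ref{gyro} (b).

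The same lemma identifies the $\mathbf{T}$-orbits of low dimension. The one-dimensional orbits are the circles of $\mathcal{G}$ which lie over the $m+1$ coordinate circles of $M$. The isotropy group of such a circle in $\T^{m+1}$ acts on $\mathcal{E}$ with the same weights as on $\ker\alpha$, up to sign. These $m$ weights are linearly independent. Hence the two-dimensional orbits in $\{J>0\}$ fill the $m(m+1)$ bundles of weight lines, with their zero sections removed. We denote these disjoint four-dimensional submanifolds by $\mathcal{F}_j$. Each $\mathcal{F}_j$ is fixed by a subtorus complementary to $\mathbf{T}_0$. For small values of $\mu$ and of $J>0$, it meets each level of $(\mu,J)$ in a single $\mathbf{T}_0$-orbit, which depends smoothly on the level.

Let $\Lambda$ be the Hamiltonian of a vector $v_{\Lambda}$ with rationally independent components, and set $\bar K_s:=\bar K+s\Lambda$. For $s$ small, $\bar K_s^{-1}(0)$ contains exactly $2(m+1)$ one-dimensional $\mathbf{T}$-orbits $\gamma_i(s)$, and they depend smoothly on $s$. Half of the circles $\gamma_i(0)$ have $\bar\kappa=1$, and the others have $\bar\kappa=-1$.

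\begin{lem}
\label{katok}
For every small $s$ outside a countable set, each periodic orbit on $\bar K_s^{-1}(0)$ either is one of the circles $\gamma_i(s)$, or lies in $\mathcal{F}_j\cap\{|\bar\kappa|\leq\kappa_1\}$ for some $j$.
\end{lem}

\begin{proof}
The function $\bar\kappa$ is a first integral, and each orbit is generated by the vector
\begin{equation}
\label{gen}
v_J+\frac{2R\bar\kappa}{\bar k'(\bar\kappa)}\,v_{\mu}+s\,v_{\Lambda}.
\end{equation}
For $s$ outside a countable set, each of the vectors $v_J+sv_{\Lambda}$ and $v_J\pm Rv_{\mu}+sv_{\Lambda}$ generates a dense subgroup of $\mathbf{T}$. If $|\bar\kappa|\geq\kappa_1$, then (\ref{gen}) is one of the last two vectors, so a periodic orbit is a whole $\mathbf{T}$-orbit. In general, the Hopf translates of a periodic orbit form a compact set which is invariant under the flow of $v_J+sv_{\Lambda}$. This set is therefore a $\mathbf{T}$-orbit of dimension at most two. If $|\bar\kappa|\leq\kappa_1$, then $J>0$ on it, and the conclusion follows.
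\end{proof}

\paragraph{Moving the periodic orbits.} We choose distinct points $\Theta^j\in\T^2$ and set
\[
\mathcal{F}_j':=\bigl\{w=0,\ c=0,\ \bar\kappa=\eta\lambda,\ (\Theta_1,\Theta_2)=\Theta^j\bigr\}.
\]
Let $\Omega$ be the rectangle of values of $(\mu,J)$ given by $|\bar\kappa|\leq 2\kappa_1$ and $R^2/2\leq J\leq 2R^2$. Near $\Omega$, the levels of $(\mu,J)$ are sphere bundles over $M$. Their quotients by $\mathbf{T}_0$ form a trivial bundle of closed connected symplectic manifolds. The families $(\mathcal{F}_j')$ and $(\mathcal{F}_j)$ define two systems of disjoint sections of this bundle. The configuration spaces of the fiber are connected, so the two systems are homotopic through systems of disjoint sections.

Such a homotopy is generated by a time-dependent function on the total space, because we only have to prescribe its fiberwise differential along the sections. We lift this function and cut it off outside a neighborhood of $\Omega$. We obtain a $\mathbf{T}_0$-equivariant Hamiltonian diffeomorphism $\Psi_3$, which preserves $\mu$ and $J$, hence $\bar K$, and maps $\mathcal{F}_j'$ onto $\mathcal{F}_j$ over $\Omega$.

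By (\ref{flat}), and because $1/R$ is an integer, $\bar K/R$ generates a free circle action on each of the sets $\{\pm\bar\kappa>\kappa_1\}$. The part of $\bar K^{-1}(0)$ in each of them is a ball bundle over $M$. So its quotient is a connected symplectic manifold, on which compactly supported Hamiltonian diffeomorphisms act transitively on tuples of distinct points.

We choose points $\xi_i\in Z$, of which $m+1$ have $\kappa=2\kappa_1$ and $m+1$ have $\kappa=-2\kappa_1$. The orbits of $K_0$ through the corresponding points of $Z_+$ are periodic. Each of them meets $Z_+$ in a finite set, so we may assume that they are distinct. Their images by $\Psi_3\circ\Psi_1\circ\Psi_2$ are orbits of $\bar K$ with $\bar\kappa=\pm2\kappa_1$. Hence there is a Hamiltonian diffeomorphism $\Psi_4$ which preserves $\bar K$, is supported in $\{|\bar\kappa|>\kappa_1\}$, and maps these images onto the circles $\gamma_i(0)$. We define
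\[
K_s:=\bar K_s\circ\Psi_4\circ\Psi_3\circ\Psi_1\circ\Psi_2.
\]
For $s=0$ this is the function $K_0$ of Section \ref{model}. The orbit of $K_s$ which corresponds to $\gamma_i(s)$ crosses $\Pi$ near $Z_+$. The coordinate $\xi_i(s)$ of the crossing point depends smoothly on $s$, and $\xi_i(0)=\xi_i$.

\begin{lem}
\label{hit}
Let $s$ be as in Lemma \ref{katok}, and small enough. Then every other periodic orbit on $K_s^{-1}(0)$ crosses $\Pi$, within distance $O(s)$ of $Z_+$, at a point with $\xi\in Z\cap\{|\kappa|\leq\kappa_1\}$.
\end{lem}

\begin{proof}
By Lemma \ref{katok}, the image of the orbit by $\Psi_1\circ\Psi_2$ lies in some $\mathcal{F}_j'$, and $\bar\kappa$ has a constant value $\kappa\in[-\kappa_1,\kappa_1]$ on it. On $\mathcal{F}_j$, the vector $v_{\Lambda}$ acts as a fixed linear combination of $v_J$ and $v_{\mu}$. By (\ref{gen}) and the equivariance of $\Psi_3$, the image crosses $\{\zeta=0,\ x>0\}$ once during each gyration. Between consecutive crossings, $\tau$ increases by the constant amount
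\begin{equation}
\label{step}
\frac{4\pi R\kappa}{\bar k'(\kappa)}+O(s),
\end{equation}
whose absolute value is at most $2\pi R+O(s)<|\mathcal{I}|$.

We apply $\Psi_1^{-1}$ to the crossing points. The resulting points satisfy $w=0$, $c=0$ and $\kappa=\eta\lambda$. So for them $\xi\in Z$ if and only if $|\kappa|\leq\eta\delta(\tau)/3$. If $|\kappa|\leq\eta\min\delta/3$, this holds for all of them. Otherwise, (\ref{step}) is not zero for $s$ small. At the given value of $\kappa$, the map $g_1$ takes $\mathcal{I}$ to an interval of length $|\mathcal{I}|/\bar k'(\kappa)\geq|\mathcal{I}|$, so some crossing falls into it. The corresponding point has $\tau\in\mathcal{I}$ and $\delta(\tau)=1$, and again $\xi\in Z$.

At this point the function (\ref{lens}) is $O(s)$, so $x=R\sqrt{2(1-\kappa^2)}+O(s)$. Thus the point lies within distance $O(s)$ of $\Psi_2(Z_+)$, and Lemma \ref{convex} (c) concludes the proof.
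\end{proof}

\paragraph{Proof of Theorem \ref{main1}.} Let $U(\tau,\lambda)\geq 0$ be a smooth function which vanishes precisely for $|\lambda|\leq\delta(\tau)/3$. Near $B$ we set
\[
\phi_s:=|w|^2+2R^2(\kappa-\eta\lambda)^2+s\bigl(|c|^2+U\bigr), \qquad H_s:=\tfrac12\bigl((z-I_{\parallel})^2+\zeta^2+\phi_s\bigr)-R^2.
\]
By Lemma \ref{convex} (b), $H_0=K_0$. Let $\sigma_s$ be a Hamiltonian isotopy of $T^*Q$ with $\sigma_s(\xi_i)=\xi_i(s)$, whose support is disjoint from $Z\cap\{|\kappa|\leq\kappa_1\}$. Lemma \ref{box} gives an isotopy $\psi_s$. We fix a small $s>0$ as in Lemma \ref{hit}, and we consider the hypersurface
\[
\Sigma_s:=(K_s\circ\psi_s)^{-1}(0).
\]
It is $C^2$-close to $K_0^{-1}(0)$, so it is uniformly convex and star-shaped. Near $B$ it coincides with $H_s^{-1}(0)$. By Lemmas \ref{box} (b) and \ref{hit}, each of its closed characteristics crosses $\Pi$ near $Z_+$ at a point with $\xi\in Z$. Since $H_s=0$ there, this point belongs to $Z_+$.

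We check that $(Z_+,Z_-)$ is a turning pair, with $\phi:=\phi_s$ and $\ell:=-2I_{\parallel}$. The function $\phi_s$ does not depend on $\theta_1$ and $\theta_2$, and its zero set is $Z$. A vertical vector of $T^*Q$ which is annihilated by $dw$, $dc$ and $d(\kappa-\eta\lambda)$ is zero. So (T1) holds. Set
\[
h(\varrho):=2\sqrt2R-2\sqrt{2R^2-\varrho}.
\]
Near $Z_{\pm}$, the inequality $H_s\leq 0$ is equivalent to
\[
2(\pm z-\sqrt2R)+h(\zeta^2+\phi_s)\pm\ell\leq 0.
\]
This is (T2), for the charts $(\pm z-\sqrt2R,\pm\zeta,\xi)$. The flow of $H_s$ preserves $\ell$ and $\phi_s$, and it carries $Z_+$ to $Z_-$ along $B$ in time $\pi$. This is (T3).

By Proposition \ref{plug}, the hypersurface $\Sigma:=\hat\Sigma_s$ has no closed characteristics, is star-shaped, and is uniformly convex outside $Z_+\cup Z_-$. Lemma \ref{gauge} provides the norm $N$. Clearly $e_0(H)=0$. The domain bounded by $\Sigma$ lies within distance $O(R)$ of $\Gamma$, so it avoids the zero section. Every closed one-form on $S^n$ has a zero, and hence $c_0(H)\geq\min_qH(q,0)>1/2$. \qed

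\section{Potential wells and the proof of Theorem \ref{main2}}

Let $n\geq 4$, and let $E:=\frac12(|p|^2+|q|^2-1)$ on $T^*\R^n$. It is enough to construct a Hamiltonian on $T^*\R^n$ with the required properties which equals $E$ outside a compact set. Indeed, we can then embed a large ball of $\R^n$ into $M$, extend the Euclidean metric, and extend the potential by a positive function.

\paragraph{A flat torus of turning points.} Since $n\geq 4$, there is an embedding $\iota$ of $Q:=\T^2\times\R^{n-3}$ into a small neighborhood of $(1,0,\dots,0)$ in $S^{n-1}$. We use the coordinates $(z,\theta,x)\mapsto\sqrt{1+4z}\,\iota(\theta,x)$ on $\R^n$, with conjugate momenta $(\zeta,I,y)$. In these coordinates $E=2z+\frac12|p|^2$. Set $\|p\|^2:=\zeta^2+|I|^2+|y|^2$.

Let $\beta(z,x)$ be a smooth function with small compact support which equals $3+|x|^2$ near the origin. Choose $a>0$ such that $a\|p\|^2\leq|p|^2/4$ over a neighborhood of this support. With $f$ as in Section \ref{plugsec} and $\delta>0$ small, we set
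\[
U_{\delta}:=\delta^2f\Bigl(\beta-\frac{|p|^2/2-a\|p\|^2}{\delta^2}\Bigr)
\]
over this neighborhood, and $U_{\delta}:=0$ elsewhere. This function is supported where $|p|=O(\delta)$, and its derivatives of order $j\leq 2$ are $O(\delta^{2-j})$. Since $0\leq f'\leq 1$ and $f''\geq 0$, we have $d_p^2(E+U_{\delta})>0$. Near the torus $Z_+:=\{z=-\delta^2,\ x=0,\ p=0\}$,
\begin{equation}
\label{well}
E+U_{\delta}=2(z+\delta^2)+a(\zeta^2+\phi), \qquad\mbox{where } \phi:=|I|^2+|y|^2+\frac{\delta^2}{a}|x|^2.
\end{equation}

\paragraph{Restoring the periodicity.} Where $(q_1,p_1)\neq 0$, the functions $t:=\arg(q_1-ip_1)$, $E$, and $w:=e^{-it}(q_j-ip_j)_{j\geq 2}$ are coordinates. In them, $\omega=dE\wedge dt+\omega_0$, where $\omega_0$ is a constant symplectic form in $w$. On a graph $\{E+g(t,w)=0\}$, the characteristics are the orbits of the time-dependent Hamiltonian $g$.

By the implicit function theorem, the zero level of $E+U_{\delta}$ is such a graph, and the derivatives of $g$ of order $j\leq 2$ are $O(\delta^{2-j})$. The support of $g$ lies in $\{|t|<\lambda/4,\ |w|\leq 1/2\}$, where $\lambda$ is a constant multiple of $\delta$. Set
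\[
\tilde g(t,w):=-\lambda\, g\bigl(\lambda(1-t),w\bigr) \quad\mbox{for } |t-1|\leq 1/4,
\]
and $\tilde g:=0$ for the other values of $t$. The total flow of $\tilde g$ is the inverse of that of $g$, and $\|\tilde g\|_{C^2}=O(\delta)$. With a fixed cut-off function $\chi$ which has small support and equals $1$ near $0$, we define
\[
V:=U_{\delta}+\chi(E)\,\tilde g, \qquad K_0:=E+V+V\circ(-\mathrm{id}).
\]
We fix $\delta$ so small that $d_p^2K_0>0$. The map $-\mathrm{id}$ is the translation of $t$ by $\pi$. So $\Sigma_0:=K_0^{-1}(0)$ is the graph of a $\pi$-periodic Hamiltonian whose flow over a period is the identity. Hence the characteristic through any point of $\Sigma_0$ reaches the opposite point after half a turn.

The same flow defines a diffeomorphism between $\Sigma_0$ and $S^{2n-1}$ which preserves the restriction of $\omega$. By the uniqueness of neighborhoods of coisotropic submanifolds \cite{got82}, it extends to a symplectomorphism $\Psi$ from a neighborhood of $\Sigma_0$ onto a neighborhood of $S^{2n-1}$. Then $E\circ\Psi=e\,K_0$ for a nowhere vanishing function $e$. We compose $\Psi$ with the lift of a Hamiltonian diffeomorphism of $\C P^{n-1}$, so that $\Psi(Z_+)$ meets each of the $n$ coordinate circles.

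\paragraph{Proof of Theorem \ref{main2}.} Let $\Lambda:=\sum_j j\,(q_j^2+p_j^2)$. For all but countably many $s>0$, the ellipsoid $\{E+s\Lambda=0\}$ has no closed characteristics other than its $n$ coordinate circles. Set $K_s:=K_0+s\tilde\Lambda$, where $\tilde\Lambda$ has compact support and equals $(\Lambda\circ\Psi)/e$ near $\Sigma_0$. For $s$ small, $\Psi$ maps $K_s^{-1}(0)$ onto this ellipsoid. The $n$ corresponding periodic orbits cross $\{\zeta=0\}$ near $Z_+$. The coordinates $\xi_i(s)$ of the crossing points depend smoothly on $s$, and $\phi(\xi_i(0))=0$.

As first chart we use $(z+\delta^2,\zeta,\xi)$, on a neighborhood of $Z_+$ where (\ref{well}) holds. As second chart we use its composition with $-\mathrm{id}$, near $Z_-:=-Z_+$. Let $B$ be the union of the half turns from $Z_+$ to $Z_-$. It is embedded, because $Z_+\subset\{t=0\}$. In these charts, the holonomy of $\Sigma_0$ along $B$ is the identity.

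Fix $\nu\in\R^2$ with rationally independent components. In the two charts we set
\[
H_s:=K_0\pm s\,\chi_2\bigl((z+\delta^2)^2+\zeta^2+\phi\bigr)\,\nu\cdot I,
\]
where $\chi_2$ equals $1$ near $0$ and has very small support. Elsewhere we set $H_s:=K_0$. Inside the charts, $\phi$ and $\nu\cdot I$ are first integrals of $H_s$, and between the charts the flow is unchanged. So for small $s>0$, $(Z_+,Z_-)$ is a turning pair of $H_s^{-1}(0)$, with $\ell:=s\,\nu\cdot I$ and $h(\varrho):=a\varrho$.

We apply Lemma \ref{box} with an isotopy $\sigma_s$ such that $\sigma_s(\xi_i(0))=\xi_i(s)$, and we fix a small $s>0$ outside the countable set above. The function $K_s\circ\psi_s$ equals $E$ outside a compact set, and its fiberwise second differential is positive definite. Near $Z_{\pm}$ it coincides with (\ref{turn}), and all its periodic orbits of energy zero meet $Z_+$. We obtain $H$ by replacing it with (\ref{hatH}) near $Z_{\pm}$. By Proposition \ref{plug}, $H^{-1}(0)$ is a regular level which is diffeomorphic to $S^{2n-1}$ and has no periodic orbits. Moreover, $d_p^2H>0$ outside $Z_+\cup Z_-$. These tori meet each fiber in at most one point, so $H$ is fiberwise strictly convex. \qed

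\begin{thebibliography}{GMPR26}

\bibitem[Abb13]{abb13}
A.~Abbondandolo, \emph{Lectures on the free period {L}agrangian action functional}, J. Fixed Point Theory Appl. \textbf{13} (2013), 397--430.

\bibitem[AS09]{as09}
A.~Abbondandolo and M.~Schwarz, \emph{Estimates and computations in {R}abinowitz-{F}loer homology}, J. Topol. Anal. \textbf{1} (2009), 307--405.

\bibitem[AM19]{am19}
L.~Asselle and M.~Mazzucchelli, \emph{On {T}onelli periodic orbits with low energy on surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3001--3048.

\bibitem[ABM26]{abm26}
V.~Assenza, G.~Benedetti, and L.~Macarini, \emph{Periodic magnetic geodesics with every low energy: existence and localization}, {\tt arXiv:2609.21931}, 2026.

\bibitem[Con06]{con06}
G.~Contreras, \emph{The {P}alais-{S}male condition on contact type energy levels for convex {L}agrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

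\bibitem[CIPP98]{cipp98}
G.~Contreras, R.~Iturriaga, G.~P. Paternain, and M.~Paternain, \emph{Lagrangian graphs, minimizing measures and {M}a\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998), 788--809.

\bibitem[CMP04]{cmp04}
G.~Contreras, L.~Macarini, and G.~P. Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004), no.~8, 361--387.

\bibitem[Gin95]{gin95}
V.~L. Ginzburg, \emph{An embedding {$S^{2n-1}\to\R^{2n}$}, {$2n-1\geq 7$}, whose {H}amiltonian flow has no periodic trajectories}, Int. Math. Res. Not. (1995), no.~2, 83--97.

\bibitem[Gin97]{gin97}
V.~L. Ginzburg, \emph{A smooth counterexample to the {H}amiltonian {S}eifert conjecture in {$\R^6$}}, Int. Math. Res. Not. (1997), no.~13, 641--650.

\bibitem[Gin01]{gin01}
V.~L. Ginzburg, \emph{The {H}amiltonian {S}eifert conjecture: examples and open problems}, European Congress of Mathematics (Barcelona, 2000), vol.~II, Birkh\"auser, 2001, {\tt arXiv:math/0004020}.

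\bibitem[GMPR26]{gmpr26}
\'A.~Gonz\'alez-Prieto, E.~Miranda, D.~Peralta-Salas, and I.~Ramos, \emph{A smooth counterexample to the {H}amiltonian {S}eifert conjecture in dimension four}, {\tt arXiv:2612.39742}, 2026.

\bibitem[Got82]{got82}
M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem[Her99]{her99}
M.~R. Herman, \emph{Examples of compact hypersurfaces in {$\R^{2p}$}, {$2p\geq 6$}, with no periodic orbits}, Hamiltonian systems with three or more degrees of freedom (C.~Sim\'o, ed.), Kluwer, 1999.

\bibitem[HV88]{hv88}
H.~Hofer and C.~Viterbo, \emph{The {W}einstein conjecture in cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 411--445.

\bibitem[Kat73]{kat73}
A.~B. Katok, \emph{Ergodic perturbations of degenerate integrable {H}amiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 539--576.

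\bibitem[Ker02]{ker02}
E.~Kerman, \emph{New smooth counterexamples to the {H}amiltonian {S}eifert conjecture}, J. Symplectic Geom. \textbf{1} (2002), 253--267.

\bibitem[Tai92]{tai92}
I.~A. Taimanov, \emph{Closed extremals on two-dimensional manifolds}, Russian Math. Surveys \textbf{47} (1992), no.~2, 163--211.

\bibitem[Wil66]{wil66}
F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\end{thebibliography}
\end{document}
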